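\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\artanh}{artanh}

\title[Optimal rates for damped Euler equations]
{Optimal $L^1$-convergence rates to the generalized Barenblatt solution for compressible Euler equations with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35B40, 76S05, 35K65}
\keywords{Compressible Euler equations, time-dependent damping, generalized Barenblatt solution, entropy solution, optimal convergence rates}

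\begin{document}

\begin{abstract}
We determine the rate at which $L^\infty$ entropy solutions of the one-dimensional Euler equations with pressure $\kappa\rho^\gamma$ and damping $-(1+t)^{-\lambda}\rho u$ approach the generalized Barenblatt solution. For all $\gamma>1$, $|\lambda|<1$ and all bounded data of finite mass, the $L^1$ distance is at most a constant times $t^{\lambda-1}+\int\min\{1,|x|t^{-s}\}\rho_0\,dx$, where $s=\frac{1+\lambda}{\gamma+1}$. Under the hypothesis used in earlier work this gives the exponent $\min\{s/2,1-\lambda\}$. Lower bounds show that the exponents cannot be improved. For compactly supported data and $0\le\lambda<1$, we also find the exact leading term of the distance to the centered profile.
\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of a polytropic gas under a friction that varies in time:
\begin{equation}\label{euler}
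\begin{cases}
\rho_t+m_x=0,\\
m_t+(\rho u^2+p(\rho))_x=-a(t)m,\qquad a(t)=(1+t)^{-\lambda},
\end{cases}
\end{equation}
with data
\begin{equation}\label{data}
(\rho,u)(x,0)=(\rho_0,u_0)(x)\in L^\infty(\R),\qquad \rho_0\ge0,\qquad 0<M=\int_\R\rho_0\,dx<\infty .
\end{equation}
Here $m=\rho u$, $p(\rho)=\kappa\rho^\gamma$, $\kappa=\frac{(\gamma-1)^2}{4\gamma}$, $\gamma>1$ and $-1<\lambda<1$. Replacing the momentum equation by Darcy's law gives the porous medium equation
\begin{equation}\label{pme}
\bar\rho_t=(1+t)^\lambda p(\bar\rho)_{xx}.
\end{equation}
Its self-similar solution $\bar\rho$ of mass $M$, written out in \eqref{bar}, is the generalized Barenblatt solution. Its support expands like $(1+t)^s$, where
\[
s=\frac{1+\lambda}{\gamma+1}.
\]

For $\lambda=0$, Hsiao and Liu \cite{HL} justified Darcy's law for small smooth solutions away from vacuum, and Liu \cite{Liu} found particular solutions of finite mass that approach $\bar\rho$. Large entropy solutions were treated by Huang, Marcati and Pan \cite{HMP} under the hypothesis
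\begin{equation}\label{old}
\int_{-\infty}^x\big(\rho_0(\xi)-\bar\rho(\xi,0)\big)\,d\xi\in L^2(\R).
\end{equation}
Huang, Pan and Wang \cite{HPW} obtained the $L^1$ decay exponent $\frac1{4(\gamma+1)}-\varepsilon$ for $1<\gamma<3$. It was later improved in \cite{GH,LX1}.

For $0<\lambda<1$ and $1<\gamma<3$, Geng, Huang and Wu \cite{GHW} proved under \eqref{old} that
\begin{equation}\label{ghw}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C(1+t)^{-\frac14\min\{s,1-\lambda\}+\varepsilon}.
\end{equation}
The best result known to us is that of Luo and Xiao \cite{LX2}. For all $\gamma>1$ and $0\le\lambda<1$, again under \eqref{old}, they replace the factor $\frac14$ by $\frac{\gamma}{2(\gamma+1)}$. Small smooth perturbations of $\bar\rho$ with a physical vacuum boundary were studied by Luo and Zeng \cite{LZ} and by Pan \cite{Pan}.

Our aim is to find the true rate for arbitrary entropy solutions, without assuming \eqref{old}. We work in the class used in \cite{HPW,GHW,LX2}.

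\begin{definition}
A pair $(\rho,m)$ with $0\le\rho\le C$ and $|m|\le C\rho$ is an entropy solution of \eqref{euler}, \eqref{data} if it is a weak solution of this Cauchy problem and
\[
\eta_t+q_x+a(t)\,m\,\eta_m\le0
\]
in the sense of distributions on $\{t>0\}$, for every convex weak entropy pair $(\eta,q)$.
\end{definition}

Such solutions are constructed by compensated compactness, and the two bounds come from the invariant regions of the system; see \cite{HPW,GHW} and the references there. We measure the tail of the initial density by
\[
T(\ell)=\int_{|x|>\ell}\rho_0\,dx,\qquad
\Theta(\ell)=\int_\R\min\Big\{1,\frac{|x|}\ell\Big\}\rho_0\,dx=\frac1\ell\int_0^\ell T(\xi)\,d\xi .
\]
Note that $\Theta(\ell)\to0$ as $\ell\to\infty$, and that $\ell\,\Theta(\ell)$ is positive and nondecreasing. Our main result is the following.

\begin{theorem}\label{T1}
Let $\gamma>1$, $-1<\lambda<1$, and let $(\rho,m)$ be any entropy solution of \eqref{euler}, \eqref{data}. Put
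\[
\mathcal R(t)=\Theta\big((1+t)^s\big)+(1+t)^{-(1-\lambda)} .
\]
Then for all $t\ge0$ we have $\|\rho(\cdot,t)\|_{L^\infty}\le C(1+t)^{-s}$ and
\begin{equation}\label{main}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C\mathcal R(t),\qquad
\|(\rho-\bar\rho)(\cdot,t)\|_{L^{\gamma+1}}^{\gamma+1}\le C(1+t)^{-\gamma s}\mathcal R(t)^2 .
\end{equation}
In particular, $\rho-\bar\rho\to0$ in $L^1$ for all data \eqref{data}. If \eqref{old} holds, then
\begin{equation}\label{cor}
\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C
\begin{cases}
(1+t)^{-\frac{1+\lambda}{2(\gamma+1)}},&\lambda\in(-1,\frac{2\gamma+1}{2\gamma+3}],\\
(1+t)^{-(1-\lambda)},&\lambda\in[\frac{2\gamma+1}{2\gamma+3},1).
\end{cases}
\end{equation}
If $\int|x|\rho_0\,dx<\infty$, then $\|(\rho-\bar\rho)(\cdot,t)\|_{L^1}\le C(1+t)^{-\min\{s,1-\lambda\}}$.
\end{theorem}

The next theorem shows that these rates are attained. When $\rho_0$ has a finite first moment, the limiting center of mass is
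\[
x_\infty=\frac1M\Big(\int x\rho_0\,dx+\int\rho_0u_0\,dx\int_0^\infty e^{-\int_0^ta}\,dt\Big).
\]
The constant $c_*>0$ below depends only on $\gamma,\lambda,M$ and is given in \eqref{diff}.

\begin{theorem}\label{T2}
For every entropy solution as in Theorem \ref{T1}, the following hold as $t\to\infty$.
\begin{enumerate}
\item If $T(\ell)\asymp\ell^{-\beta}$ for large $\ell$, with $0<\beta<1$, then $\|\rho-\bar\rho\|_{L^1}\asymp t^{-\min\{\beta s,1-\lambda\}}$.
\item Let $\int|x|\rho_0\,dx<\infty$. If $\lambda>\frac\gamma{\gamma+2}$, then $\|\rho-\bar\rho\|_{L^1}\sim\frac{c_*}\lambda t^{\lambda-1}$. If $\lambda\le\frac\gamma{\gamma+2}$ and $x_\infty\ne0$, then $\|\rho-\bar\rho\|_{L^1}\asymp t^{-s}$.
\item If $\rho_0$ has compact support, then
\[
\|\rho(\cdot,t)-\bar\rho(\cdot-x_\infty,t)\|_{L^1}\sim
\begin{cases}
\frac{c_*}{\lambda}\,t^{\lambda-1},&0<\lambda<1,\\
2c_*\,t^{-1}\ln t,&\lambda=0.
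\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Hypothesis \eqref{old} means that $T\in L^2(0,\infty)$. It holds in Theorem \ref{T2}(1) whenever $\beta>\frac12$, so neither exponent in \eqref{cor} can be increased. The exponent $\min\{s/2,1-\lambda\}$ is between two and four times the one in \eqref{ghw}. It is strictly larger than the one in \cite{LX2} for every $\gamma$ and $\lambda$, and there is no loss of $\varepsilon$. The $L^{\gamma+1}$ exponent $\gamma s+\frac12\min\{s,1-\lambda\}-\varepsilon$ of \cite{GHW} becomes $\gamma s+\min\{s,2(1-\lambda)\}$.
\end{remark}

\begin{remark}
The three parts of the error have different origins. The tail of $\rho_0$ contributes $\Theta(t^s)$, a displacement of the center contributes $t^{-s}$, and inertia contributes $t^{\lambda-1}$. By Theorem \ref{T2}(3), the centered profile is approached by every compactly supported entropy solution at exactly the same rate as by the particular solutions of Liu's type.
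\end{remark}

We outline the proof. The works cited above use entropy inequalities integrated over the whole line. Such estimates mix the interior of the gas with the layer at the vacuum front, where the perturbation is not small relative to $\bar\rho$. We treat each distance from the front separately, in four steps.

First, we prove a comparison principle for the Riemann invariants, with barriers that depend on the mass variable $\int_{-\infty}^x\rho$. It gives pointwise bounds with the same degeneracy as $\bar\rho$. Second, these bounds allow us to localize the relative energy. On each dyadic interval near the front, the $L^1$ error is then controlled by the oscillation of its primitive $f$. Third, a duality argument and a maximum principle in the front layer give the sharp decay of $\|f\|_{L^\infty}$. At this stage each dyadic interval carries at most the expected error, and adding them would lose a logarithm. Fourth, the duality argument shows that the perturbation is almost nonnegative in a weak sense, so conservation of mass lets us sum without loss.

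Several ingredients have precedents. The exact profile of Section 2 is that of \cite{Liu,LZ,Pan}. Invariant regions were derived from the kinetic entropies of \cite{LPT} in \cite{HPW}. Invariant regions depending on $x$, or on integrals of the solution, appear in \cite{HLY,Ts}. Comparison of mass functions and the role of the center of mass are classical for the porous medium equation \cite{V}. Relative entropy in scaling variables was used in \cite{CT} for that equation and in \cite{ES} for damped Euler flows. The weighted mean in Lemma \ref{cacc} is a device from \cite{GS}, and the maximum principle for derivatives in Lemma \ref{dual} is familiar for Wright--Fisher diffusions \cite{EM}.

Section 2 introduces the profile and the scaling variables. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\medskip
\noindent{\bf Notations.} We put $\theta=\frac{\gamma-1}2$ and $\alpha=\frac1{\gamma-1}$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$; $A\sim B$ means $A/B\to1$. Constants may depend on the solution, but not on time or on the parameters $K,h,n,\nu$ used below. We set $u=0$ on the vacuum and take $(\rho,m)$ weakly continuous in time. Convex bounds proved for almost every time then hold for every time.

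\section{Generalized Barenblatt Solutions}

Let $U(y)=A_0(1-y^2)_+^\alpha$, with $A_0$ fixed by $\int U=M$, and let $k_0=\theta A_0^{\gamma-1}$. Then $p(U)_y=-k_0yU$, and the generalized Barenblatt solution is
\begin{equation}\label{bar}
\bar\rho(x,t)=\bar\sigma^{-1}U(x/\bar\sigma),\qquad \bar\sigma(t)=(k_0/s)^{\frac1{\gamma+1}}(1+t)^s .
\end{equation}
The pair $\tilde\rho=\sigma^{-1}U(x/\sigma)$, $\tilde u=\dot\sigma x/\sigma$ solves \eqref{euler} exactly if
\begin{equation}\label{ode}
\ddot\sigma+a\dot\sigma=k_0\sigma^{-\gamma}.
\end{equation}

\begin{lemma}\label{odelemma}
For large $t_*$, equation \eqref{ode} has a solution $\sigma\ge1$ on $[t_*,\infty)$ with $\dot\sigma/\sigma\asymp(1+t)^{-1}$ and
\begin{equation}\label{sig}
\frac\sigma{\bar\sigma}-1=
\begin{cases}
(1+o(1))\frac{s(1-s)}{2\lambda}\,t^{\lambda-1},&\lambda>0,\\
(1+o(1))\,s(1-s)\,t^{-1}\ln t,&\lambda=0,\\
O(t^{-1-\lambda}),&\lambda<0.
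\end{cases}
\end{equation}
With $\tau=\ln\sigma$, the function $\delta=\dot\sigma^2\sigma^{\gamma-1}/k_0$ satisfies
\[
\delta\asymp(1+t)^{\lambda-1},\qquad |\delta_\tau|\lesssim\delta,\qquad \delta+|\delta_\tau|\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
Put $g=a\dot\sigma\sigma^\gamma/k_0$ and prescribe $\sigma=\bar\sigma$, $g=1$ at $t=t_*$. Then
\begin{gather*}
\frac d{dt}(\sigma^{\gamma+1}-\bar\sigma^{\gamma+1})=(\gamma+1)k_0\frac{g-1}a,\qquad
\frac{\dot\sigma}\sigma=\frac{sg}{1+t}\Big(\frac{\bar\sigma}\sigma\Big)^{\gamma+1},\\
\dot g=a(1-g)+g\Big(\gamma\frac{\dot\sigma}\sigma-\frac\lambda{1+t}\Big).
\end{gather*}
As long as $\frac12\le g\le2$, we have $\frac12\le(\sigma/\bar\sigma)^{\gamma+1}\le2$, and the last term is $O((1+t)^{-1})$. Hence $|g-1|\le C(1+t)^{\lambda-1}$, with $C$ independent of large $t_*$, and the solution is global. It follows that $\sigma/\bar\sigma\to1$. Since $\gamma s-\lambda=1-s$, the equation for $g$ now gives $g-1=(1-s+o(1))t^{\lambda-1}$. Integrating the first equation yields \eqref{sig}. Finally, $\delta=g\dot\sigma/(a\sigma)$ and $\delta_\tau=2(1-g)+(\gamma-1)\delta$.
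\end{proof}

We fix this $\sigma$. Since $\|(yU)_y\|_{L^1}=4\max(yU)$, we have $\|\tilde\rho-\bar\rho\|_{L^1}=(4\max(yU)+o(1))|\sigma/\bar\sigma-1|$. Thus
\begin{equation}\label{diff}
\|\tilde\rho-\bar\rho\|_{L^1}\sim
\begin{cases}
\frac{c_*}\lambda t^{\lambda-1},&\lambda>0,\\
2c_*t^{-1}\ln t,&\lambda=0,
\end{cases}
\qquad c_*=2s(1-s)\max_y\,(yU(y)).
\end{equation}
As $\Theta(t^s)\gtrsim t^{-s}$, in all cases $|\sigma/\bar\sigma-1|\lesssim\mathcal R(t)$. Moreover,
\[
\|\tilde\rho-\bar\rho\|_{L^\infty}\lesssim\sigma^{-1}|\sigma/\bar\sigma-1|^{\min\{\alpha,1\}}\quad\text{and}\quad\gamma\min\{\alpha,1\}>1 .
\]
So $\tilde\rho$ satisfies \eqref{main} in place of $\rho$, and it remains to compare $\rho$ with $\tilde\rho$.

For $\tau\ge\tau_*=\ln\sigma(t_*)$ we use the variables
\begin{gather*}
y=x/\sigma,\qquad \rho=R/\sigma,\qquad u=\dot\sigma V,\qquad w=V-y,\\
r=R-U,\qquad j=RV-yU,\qquad f=\int_{-\infty}^yr,\qquad d=(1-y^2)_+ .
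\end{gather*}
Mass is conserved, so $\int r\,dy=0$. Put $P=p/k_0$, $H=\alpha P$ and $\Pi=P(R)-P(U)$. Then $P'(U)=\theta d$ and $H'(U)=d/2$. We write $P(R|U)=P(R)-P(U)-P'(U)r$, and similarly for $H$. By \eqref{ode}, the system \eqref{euler} becomes
\begin{equation}\label{sys}
r_\tau-(yr)_y+j_y=0,\qquad
\delta\big[j_\tau-(yj)_y+(RV^2-y^2U)_y\big]+j+\Pi_y=0 .
\end{equation}
In terms of $f$, this reads
\begin{equation}\label{feq}
f_\tau=-Rw=yf_y+\Pi_y+\delta\big[(Rw)_\tau+(Rw^2)_y+Rw\big].
\end{equation}
The entropy inequality for the mechanical energy becomes
\begin{equation}\label{en}
E_\tau+\big(Ew+P(R)V\big)_y+\big(1-\tfrac12\delta_\tau\big)RV^2\le P(R),\qquad E=\tfrac12\delta RV^2+H(R).
\end{equation}
For $|y|<1$ let $\cE=\frac12\delta Rw^2+H(R|U)$. Then $\cE-E=-\delta yRV+\frac12(\delta y^2-d)R+P(U)$ is affine in $(R,RV)$. Combining \eqref{en} with the conservation laws, we obtain
\begin{equation}\label{rel}
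\cE_\tau+\Big(Rw\big[\tfrac12\delta w^2+H'(R)-H'(U)\big]\Big)_y+\big(1+\delta-\tfrac12\delta_\tau\big)Rw^2\le0\qquad(|y|<1).
\end{equation}

\section{$L^1$ Convergence Estimates}

\subsection{Pointwise estimates}

Let $F(x,t)=\int_{-\infty}^x\rho\in[0,M]$. This function is Lipschitz, with $F_x=\rho$ and $F_t=-m$. Put $c=\rho^\theta$, $\Lambda(c)=\theta c^{1+2\alpha}$ and
\[
\langle g\rangle=\int_{-1}^1g(\zeta)(1-\zeta^2)^{\frac{3-\gamma}{2(\gamma-1)}}\,d\zeta .
\]
By \cite{LPT}, for every convex $g$ the functions $\rho\langle g(u+c\zeta)\rangle$ and $\rho\langle(u+\theta c\zeta)g(u+c\zeta)\rangle$ form a convex weak entropy pair. Therefore
\begin{equation}\label{kin}
\big(\rho\langle g(u+c\zeta)\rangle\big)_t+\big(\rho\langle(u+\theta c\zeta)g(u+c\zeta)\rangle\big)_x+a\rho u\langle g'(u+c\zeta)\rangle\le0 .
\end{equation}
This holds for smooth convex $g$, and by approximation for $g(\xi)=(\pm\xi-k)_+$.

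\begin{lemma}\label{comp}
Let $\bar c(z,t)>0$ and $\bar u(z,t)$ be $C^1$ on $[0,M]\times[t_1,\infty)$ and satisfy
\begin{equation}\label{super}
\bar c_t+\Lambda(\bar c)\bar u_z\ge|\bar u_t+\Lambda(\bar c)\bar c_z+a\bar u|,\qquad
\Lambda'(\bar c)\big(|\bar c_z|+|\bar u_z|\big)\le a .
\end{equation}
If $c+|u-\bar u(F,t)|\le\bar c(F,t)$ holds on $\{\rho>0\}$ for $t_1\le t\le t_1+1$, then it holds on $\{\rho>0\}$ for all $t\ge t_1$.
\end{lemma}

\begin{proof}
We work on a bounded time interval, on which the constants may depend. Barriers are evaluated at $z=F(x,t)$. Put
\[
b_\pm=\bar c\pm\bar u,\qquad v=u-\bar u,\qquad A_\pm=c\zeta-\bar c\pm v,\qquad
\mathcal G(t)=\sum_\pm\int\rho\langle(A_\pm)_+^3\rangle\,dx .
\]
Use \eqref{kin} with $g=(\pm\xi-k)_+$, multiply by the nonnegative Lipschitz function $6(k-b_\pm)_+$, and integrate in $k$ and $x$. For the lower sign, also change $\zeta$ into $-\zeta$. All densities and fluxes are $O(\rho)$, hence integrable. Since $F_t+(u\pm\theta c\zeta)F_x=\pm\Lambda(c)\zeta$, we get
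\[
\mathcal G'\le-3\sum_\pm\int\rho\Big\langle(A_\pm)_+^2\big(\partial_tb_\pm\pm\Lambda(c)\zeta\,\partial_zb_\pm\pm au\big)\Big\rangle dx .
\]
The first condition in \eqref{super} says that $\partial_tb_\pm\pm\Lambda(\bar c)\partial_zb_\pm\pm a\bar u\ge0$. Hence
\[
\mathcal G'\le3\sum_\pm\int\rho\Big\langle(A_\pm)_+^2\Big(\mp av+\big[|\Lambda(c)-\Lambda(\bar c)|+\Lambda(c)(1-\zeta)\big]|\partial_zb_\pm|\Big)\Big\rangle dx .
\]

Let $e=c-\bar c+|v|$, so that $\max A_\pm=e-c(1-\zeta)$. Only points with $c(1-\zeta)<e$ contribute, and there $\Lambda(c)(1-\zeta)\lesssim e$. If $c\ge\bar c$, then $|\Lambda(c)-\Lambda(\bar c)|\lesssim e$, and $\sum_\pm\mp v(A_\pm)_+^2\le0$ because $A_+-A_-=2v$. If $c<\bar c$, then $\bar c-c<|v|$ and only the sign with $\pm v>0$ contributes. In that case the convexity of $\Lambda$ and the second condition in \eqref{super} give
\[
|\Lambda(c)-\Lambda(\bar c)|\,|\partial_zb_\pm|\le\Lambda'(\bar c)|v|\,|\partial_zb_\pm|\le a|v| ,
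\]
which is cancelled by $\mp av$. In both cases the integrand is at most
\[
C\rho e^3\langle\mathbf 1_{c(1-\zeta)<e}\rangle\lesssim\rho e^3\langle\mathbf 1_{c(1-\zeta)<e/2}\rangle\lesssim\rho\big\langle(e-c(1-\zeta))_+^3\big\rangle .
\]
Here we used that the weight in $\langle\cdot\rangle$ is doubling at $\zeta=1$. Thus $\mathcal G'\le C\mathcal G$, and $\mathcal G\equiv0$ by Gronwall's inequality. This means $e\le0$ on $\{\rho>0\}$.
\end{proof}

\begin{lemma}\label{point}
We have $\rho^{\gamma-1}+u^2\lesssim(1+t)^{-(\gamma-1)s}$. More precisely, for $\tau\ge\tau_*$,
\begin{equation}\label{pt}
R^{\gamma-1}+\delta V^2\lesssim\min\{F,M-F\}^{\frac1{1+\alpha}}+\delta .
\end{equation}
\end{lemma}

\begin{proof}
The barrier is a Barenblatt profile whose mass decreases to $M$. For constants $K_1,K_2\ge1$, put $\Psi(Y)=\int_0^Y(1-\xi^2)^\alpha d\xi$ and
\begin{gather*}
\beta=K_2(1+t)^{-(1-\lambda)(1+\alpha)},\qquad N=\frac{M(1+\beta)}{2\Psi(1)},\\
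\Gamma=K_1(1+t)^{-\frac{1+\lambda}2},\qquad \theta A^{1+2\alpha}=\Gamma N .
\end{gather*}
Define $Y(z,t)\in(-1,1)$ by $z-\frac M2=N\Psi(Y)$, and set
\[
D=1-Y^2,\qquad \bar c=A\sqrt D,\qquad \bar u=A\Gamma Y/a,\qquad \varkappa=\frac\Gamma{a\sqrt D}.
\]
Until $K_1,K_2$ are fixed, the constants below do not depend on them. We have
\begin{equation}\label{D}
D^{1+\alpha}\asymp\Psi(1)-|\Psi(Y)|\asymp\frac{\beta+\min\{z,M-z\}}{1+\beta}.
\end{equation}
Therefore
\[
|Y_t|\le\frac{|\dot N|}{N}\frac{\Psi(1)}{D^{\alpha}}\lesssim\frac D{1+t},\qquad
\varkappa\lesssim K_1\Big((1+t)^{-\frac{1-\lambda}2}+K_2^{-\frac1{2+2\alpha}}\Big).
\]
It follows that $|\bar c_t|\lesssim\bar c/(1+t)$ and $|\bar u_t|\lesssim\varkappa\bar c/(1+t)$. Since $Y_z=1/(ND^\alpha)$, we also have $\Lambda(\bar c)Y_z=\bar c\,\Gamma/A$, which gives
\[
\Lambda(\bar c)\bar c_z+a\bar u=0,\qquad
\Lambda(\bar c)\bar u_z=\frac{K_1^2\,\bar c}{1+t},\qquad
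\Lambda'(\bar c)\big(|\bar c_z|+|\bar u_z|\big)\lesssim a(\varkappa+\varkappa^2).
\]
Fix $K_1$ large. Then take $t_1$ and $K_2$ so large that $\varkappa$ is small for $t\ge t_1$. This gives \eqref{super} and $|\bar u|\le\varkappa\bar c\le\bar c/2$. As $K_2\to\infty$, $\bar c\to\infty$ uniformly on $[0,M]\times[t_1,t_1+1]$. So Lemma \ref{comp} applies for large $K_2$, and $c+|u|\le2\bar c$ for $t\ge t_1$.

Now $A\lesssim(1+t)^{-\theta s}$, $\beta\asymp\delta^{1+\alpha}$ and $\delta V^2=\sigma^{\gamma-1}u^2/k_0$. Hence \eqref{D} gives \eqref{pt} for $t\ge t_1$. On bounded time intervals both claims follow from the boundedness of $\rho$ and $u$.
\end{proof}

\subsection{Local energy estimates}

Put $B(\tau)=\|f(\cdot,\tau)\|_{L^\infty}$, which is continuous and at most $M$. Our target rate is
\begin{equation}\label{eps}
\epsilon(\tau)=\Theta(\sigma)+\sigma^{-\min\{1,\beta_0\}},\qquad \beta_0=(1-\lambda)(1+\alpha)/s .
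\end{equation}
It satisfies $\epsilon\lesssim\Theta((1+t)^s)+(1+t)^{-(1-\lambda)(1+\alpha)}$, and $e^\tau\epsilon$ is nondecreasing. Except in Step 3 of the proof of Lemma \ref{dual}, we use only the following properties:
\begin{equation}\label{adm}
\epsilon\text{ decreases to }0,\qquad e^{(\gamma+1)\tau}\epsilon\text{ is nondecreasing},\qquad\delta^{1+\alpha}\lesssim\epsilon .
\end{equation}

Given $K\ge1$ and $\tau_0$, consider the a priori assumption
\begin{equation}\label{H}
B(\tau)\le K\epsilon(\tau)\qquad(\tau_*\le\tau\le\tau_0),
\end{equation}
and put
\[
b(\tau)=\min\{K\epsilon(\tau),1\},\qquad h_*(\tau)=b(\tau)^{\frac1{1+\alpha}} .
\]
The number $h_*$ is the width of the front layer. Both $b$ and $h_*$ change by a bounded factor on time intervals of bounded length. The mass of $U$ between $y$ and the nearer front is comparable to $d^{1+\alpha}$. So \eqref{H} and \eqref{pt} imply
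\begin{equation}\label{pt2}
R^{\gamma-1}+\delta V^2\lesssim d+h_*,\qquad\delta\lesssim h_*,\qquad\int_{\{d\le Ch_*\}}(R+U)\,dy\lesssim b .
\end{equation}
The last region includes $\{|y|\ge1\}$.

For $n\in\mathbf Z$ and $1\le k\le4$, let
\[
h_n=e^{-2|n|},\qquad I_n^k=\{y\in(-1,1):|\artanh y-n|\le k\}.
\]
These intervals have length $\asymp h_n$, and on them $d\asymp h_n$ and $U\asymp h_n^\alpha$. Finally, set
\[
\cN=d\,r^2+\delta URw^2 .
\]

\begin{lemma}\label{cacc}
Assume \eqref{H}. Let $\tau_*+1\le\tau_1\le\tau_0$, $h=h_n\ge h_*(\tau_1)$ and $k\le3$. Then, with $b,h_*$ taken at $\tau_1$,
\begin{equation}\label{cac}
\int_{I_n^k}\cN(y,\tau_1)\,dy\lesssim\sup_{\tau_1-h\le\tau\le\tau_1}\big(\osc_{I_n^{k+1}}f(\cdot,\tau)\big)^2+b^2\Big(\frac{h_*}h\Big)^2\lesssim b^2 .
\end{equation}
\end{lemma}

\begin{proof}
Denote the supremum by $O^2$. The second inequality holds because $O\lesssim b$. On $I_n^{k+1}\times[\tau_1-h,\tau_1]$, \eqref{pt2} gives $R\lesssim U$ and $\delta w^2\lesssim h$. Consequently
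\begin{gather*}
\cN\asymp h^\alpha\cE\lesssim h^{1+2\alpha},\qquad r\Pi\asymp hr^2,\qquad|\Pi|\lesssim h|r|,\\
R\big[\tfrac12\delta w^2+H'(R)-H'(U)\big]^2\lesssim h\cE .
\end{gather*}
Let $\Omega\subset\Omega'\subset\Omega''$ be rectangles in this region with top at $\tau_1$, whose lateral sides and bottoms are separated by distances $\gtrsim h$.

Test \eqref{rel} with $\phi^2$, where $\phi$ is a cutoff between $\Omega'$ and $\Omega''$ with $|\phi_\tau|+|\phi_y|\lesssim1/h$. The flux term is at most $\frac14\phi^2Rw^2+C\cE/h$. Hence
\begin{equation}\label{E1}
\sup_\tau\int_{\Omega'(\tau)}\cN\,dy+h^\alpha\iint_{\Omega'}Rw^2\lesssim\frac1h\iint_{\Omega''}\cN .
\end{equation}

Next let $\phi=\phi_1(\tau)\phi_2(y)$ be a cutoff between $\Omega$ and $\Omega'$, and put $g=f-\int\phi_2^2f\big/\int\phi_2^2$. Then $g_y=r$, $|g|\le O\lesssim h^{1+\alpha}$, and
\[
\int\phi_2^2gRw=-\int\phi_2^2gg_\tau,\qquad\Big|\int\phi_2^2g_\tau Rw\Big|\le\int\phi_2^2R^2w^2 .
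\]
Test \eqref{feq} with $\phi^2g$. After integration by parts, the terms coming from $(1+\delta)Rw$ and $yf_y$ are $O(hO^2)$. The pressure term gives $\iint\phi^2r\Pi$, with an error at most $\frac12\iint\phi^2r\Pi+ChO^2$. The terms coming from $\delta(Rw)_\tau$ and $\delta(Rw^2)_y$ are bounded by a constant times
\[
\delta O\int\phi^2R|w|\,dy\Big|_{\tau_1}+\delta\iint_{\Omega'}\Big(\frac OhR|w|+h^\alpha Rw^2\Big).
\]
By Young's inequality and $\delta\lesssim h$, this is at most $ChO^2$ plus $C\delta$ times the left side of \eqref{E1}. Adding the kinetic part of $\cN$, which is also controlled by \eqref{E1}, we find
\[
\iint_\Omega\cN\lesssim hO^2+\frac\delta h\iint_{\Omega''}\cN .
\]
Iterate this on $i$ nested rectangles, where $i\ge2(1+\alpha)+2$ is fixed. On the largest one use $\iint\cN\lesssim h^{3+2\alpha}$. Since $\delta\lesssim h_*\le h$, on the smallest one we get
\[
\frac1h\iint\cN\lesssim O^2+(h_*/h)^ih^{2+2\alpha}\le O^2+b^2(h_*/h)^2 .
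\]
A last application of \eqref{E1} proves \eqref{cac}.
\end{proof}

Define the quadratic remainder $\cQ=P(R|U)+\delta Rw^2$ for $|y|<1$, and $\cQ=P(R)+\delta RV^2$ for $|y|\ge1$. If $h_n\ge h_*$, then \eqref{cac} and the Cauchy--Schwarz inequality give
\[
\int_{I_n^1}\cQ\lesssim b^2h_n^{-\alpha},\qquad\int_{I_n^1}|r|\lesssim b,\qquad\delta\int_{I_n^1}R|w|\lesssim b\sqrt{\delta h_n}.
\]
Recall that $j=Rw+yr$. We sum these bounds over $n$ and use \eqref{pt2} on the remaining set $\{d\le Ch_*\}$. Under \eqref{H}, this yields for $0<\ell\le2$
\begin{equation}\label{Q}
\int\cQ\,dy\lesssim bh_*,\qquad
\delta\int(|j|+|r|)e^{-\frac{\alpha d}{4\ell}}\,dy\lesssim b\sqrt{\delta(\ell+h_*)} .
\end{equation}
For $\tau\le\tau_*+1$ we have $b\asymp1$, and \eqref{Q} follows directly from \eqref{pt}.

The next lemma is an approximate maximum principle for $f$. It needs no smallness of $r/U$.

\begin{lemma}\label{maxp}
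Let $\Sigma=\{||y|-1|\le h\}$ with $0<h\le\frac14$, or let $\Sigma=[-L,L]$ with $L\ge2$ and $h=1$. Let $\tau_*+1\le\tau_1<\tau_2$ and $\bar\delta=\sup_{[\tau_1,\tau_2]}\delta$. Suppose that $R^{\gamma-1}+\delta V^2+\delta\lesssim h$ within distance $h$ of $\Sigma$ for $\tau_1-1\le\tau\le\tau_2$. Suppose also that $|f|\le k$ on $\partial\Sigma\times[\tau_1,\tau_2]$. Then
\[
\max_\Sigma|f(\cdot,\tau_2)|\le k+Ch^{1+\alpha}\Big(e^{-c_0(\tau_2-\tau_1)/h}+\sqrt{\bar\delta/h}\Big)^{1/3}
\]
for some $c_0>0$. In the second case the constants depend on $L$.
\end{lemma}

\begin{proof}
Near $\Sigma$ we have $E+P(R)\lesssim hR$. Test \eqref{en} with the square of a cutoff at scale $h$, and absorb the flux by Young's inequality. On every subinterval of $[\tau_1,\tau_2]$ of length at most $h$, we get
\begin{equation}\label{kinetic}
\iint_\Sigma R(w^2+1)\lesssim h^{2+\alpha}.
\end{equation}

Let $g=\operatorname{sgn}(f)(|f|-k)_+$ on $\Sigma$. It vanishes on $\partial\Sigma$ and satisfies $|g_y|\lesssim h^\alpha$, $|g|\lesssim h^{1+\alpha}$ and $|g_\tau|\le R|w|$. Put $\psi=e^{\mu(|y|-1)/h}$ in the first case and $\psi=1$ in the second. Testing \eqref{feq} with $\psi g$ gives
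\begin{multline*}
\frac d{d\tau}\int_\Sigma\psi\Big(\frac{g^2}2-\delta gRw\Big)+\frac12\int_\Sigma(y\psi)_yg^2+\int_{\Sigma\cap\{g\ne0\}}\psi r\Pi\\
\le\int_\Sigma|\psi_yg\Pi|+C\delta h^\alpha\int_\Sigma R(w^2+1).
\end{multline*}
In the first case, $(y\psi)_y\ge\frac{3\mu}{4h}\psi$. Also $\Pi^2\lesssim hr\Pi$, so $|\psi_yg\Pi|\le\psi r\Pi\mathbf 1_{g\ne0}+C\mu^2\psi g^2/h$. For a small fixed $\mu$, a damping term $\frac{c_0}{2h}\int\psi g^2$ remains on the left. In the second case this is immediate.

Since $\delta\int_\Sigma|gRw|\lesssim h^{3+2\alpha}\sqrt{\delta/h}$, Gronwall's inequality and \eqref{kinetic} yield
\[
\int_\Sigma g^2(y,\tau_2)\,dy\lesssim h^{3+2\alpha}\Big(e^{-c_0(\tau_2-\tau_1)/h}+\sqrt{\bar\delta/h}\Big).
\]
The Lipschitz bound gives $\|g\|_{L^\infty}^3\lesssim h^\alpha\int g^2$, which completes the proof.
\end{proof}

\begin{lemma}\label{qual}
Without assuming \eqref{H}, $B(\tau)\to0$ as $\tau\to\infty$.
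\end{lemma}

\begin{proof}
Let $\psi$ be smooth with $\psi'$ compactly supported. Test the mass equation with $\psi$ and the momentum equation with $\psi'$. This gives
\begin{equation}\label{frozen}
\int\psi\rho(t)=\int\psi\rho_0+G(0,t)\int\psi'\rho_0u_0+\int_0^tG(t',t)\int\psi''(\rho u^2+p)\,dx\,dt',
\end{equation}
where $G(t',t)=\int_{t'}^t\exp(-\int_{t'}^\xi a)\,d\xi\lesssim(1+t')^\lambda$. Take $\psi=\psi_0(x/\ell)$, where $0\le\psi_0\le1$, $\psi_0=0$ on $[-1,1]$ and $\psi_0=1$ outside $[-2,2]$. By Lemma \ref{point}, the last term in \eqref{frozen} is $O((1+t)^{2s}\ell^{-2})$. With $\ell=L\sigma/2$, we obtain for all $\tau\ge\tau_*$
\[
\int_{|y|\ge L}R\,dy\le k_L:=T(L/2)+C/L .
\]
Hence $|f|\le k_L$ for $|y|\ge L$. Lemma \ref{maxp} on $[-L,L]$ with $\tau_1=\tau_2/2$ gives $\limsup B\le k_L$. Now let $L\to\infty$.
\end{proof}

\subsection{Estimates by duality}

Let
\[
\cL=\theta d\,\partial_y^2-y\partial_y,\qquad\cD=\partial_\tau-y\partial_y .
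\]
Suppose that $\varphi$ has compact support in $y$ and that $\varphi$ and $\varphi_y$ are Lipschitz. Test the two equations in \eqref{sys} with $\varphi$ and $\varphi_y$. For $Z=\int(\varphi r+\delta\varphi_yj)\,dy$ this gives
\[
Z'=\int(\varphi_\tau+\cL\varphi)r+\int\varphi_{yy}\big[P(R|U)+\delta(RV^2-y^2U)\big]+\int\cD(\delta\varphi_y)\,j .
\]
For $|y|<1$ we have $RV^2-y^2U=Rw^2+2yj-y^2r$. Therefore
\begin{equation}\label{id}
\Big|Z'-\int(\varphi_\tau+\cL\varphi)r\Big|\lesssim\int|\varphi_{yy}|\cQ+\delta\int\big(|\varphi_y|+|\varphi_{yy}|+|\cD\varphi_y|\big)(|j|+|r|).
\end{equation}

\begin{lemma}\label{dual}
There is a bounded function $\varpi(K)$, tending to $0$ as $K\to\infty$, with the following property. Assume \eqref{H}. Let $\tau_*+2\le\tau_1\le\tau_0$, $K\epsilon(\tau_1)\le1$, $h=h_n\ge h_*(\tau_1)$ and $\nu\ge1$. Let $\varphi_0$ be smooth on $\R$, with
\[
0\le\varphi_0\le1,\qquad\operatorname{supp}\varphi_0'\subset I_n^4,\qquad|\varphi_0^{(k)}|\lesssim(\nu/h)^k\quad(1\le k\le3).
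\]
Put $\iota=h^\alpha$ if $\operatorname{supp}\varphi_0\subset I_n^4$, and $\iota=1$ otherwise. Then at time $\tau_1$,
\begin{align}
\int\varphi_0r\,dy&\ge-C\nu^3b\big(\sqrt{h_*/h}+\iota\,\varpi(K)\big),\label{pos}\\
\int_{|y|\ge1+h}R\,dy&\le Cb\big(\sqrt{h_*/h}+\varpi(K)\big).\label{ext}
\end{align}
\end{lemma}

\begin{proof}
Write $S=\tau_1-\tau$ and $\ell=h+\min\{S,1\}$.

\emph{Step 1: the dual solution on $[-1,1]$.} We solve $\Phi_S=\cL\Phi$ with $\Phi|_{S=0}=\varphi_0$. The derivative $\partial_y^k\Phi$ is annihilated by
\[
\partial_S-\theta d\,\partial_y^2+(1+2k\theta)y\partial_y+\lambda_k,\qquad\lambda_k=k+\theta k(k-1).
\]
At $y=\pm1$ the diffusion vanishes and the drift points inward. So these operators obey the maximum principle on $[-1,1]$ without boundary conditions. Since $\cL$ does not raise the degree of a polynomial, polynomial approximation of $\varphi_0$ yields a smooth solution with $0\le\Phi\le1$.

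For $S\le1$, the function $W=\ell^{-k-\alpha}e^{-\alpha d/(2\ell)}$ satisfies
\[
W_S-\theta dW_{yy}+(1+2k\theta)yW_y=\Big(\frac{\alpha d^2}{2\ell^2}-\Big(k+\alpha+\frac12\Big)\frac d\ell\Big)W\ge-CW .
\]
We compare with a multiple of $e^{CS}W$ for $S\le1$, and with a multiple of $e^{-\lambda_kS}$ afterwards. For $1\le k\le3$ this gives
\begin{equation}\label{Phi}
|\partial_y^k\Phi|\lesssim\nu^3h^\alpha
\begin{cases}
\ell^{-k-\alpha}e^{-\alpha d/(2\ell)},&S\le1,\\
e^{-\lambda_kS},&S\ge1.
\end{cases}
\end{equation}
If $\operatorname{supp}\varphi_0\subset I_n^4$, the same holds for $k=0$. Note that $\lambda_1=1$ and $\lambda_3>\lambda_2=\gamma+1$.

\emph{Step 2: extension and cutoff.} For $\pm y>1$ put $S'=S-\ln|y|$. Define $\Phi(y,S)=\Phi(\pm1,S')$ if $S'\ge0$, and $\Phi(y,S)=\varphi_0(\pm1)$ otherwise. Then $\Phi_S=\cL\Phi$ on $\R$. For $S'>0$, the equation at $y=\pm1$ gives
\begin{equation}\label{out}
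\Phi_y(y,S)=|y|^{-1}\Phi_y(\pm1,S'),\qquad\Phi_{yy}(y,S)=\gamma y^{-2}\Phi_{yy}(\pm1,S').
\end{equation}
In particular, $\Phi_y$ is Lipschitz.

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $\chi=1$ for $|y|\le1$ and $\chi=\chi_0((h+S')/\ell)$ for $|y|>1$, and set $\varphi=\chi\Phi$. Since $\cD S'=0$ and $\ell$ is nondecreasing in $S$, we have $\cD\chi\ge0$. Moreover $\cD\chi$ is supported in $\{|y|\ge1\}$, where $r=R\ge0$. Therefore
\begin{equation}\label{sign}
\int(\varphi_\tau+\cL\varphi)r=\int\Phi\,(\cD\chi)R\ge0 .
\end{equation}

On the exterior part of $\operatorname{supp}\chi$ we have $h+S'\ge\ell/2$. Also $\cD\varphi_y=(\cD\varphi)_y+\varphi_y$, where $\cD\varphi=-\theta d\,\Phi_{yy}$ for $|y|<1$ and $\cD\varphi=\Phi\cD\chi$ for $|y|>1$. Thus \eqref{Phi} and \eqref{out} imply
\begin{align}
\ell|\varphi_y|+\ell^2\big(|\varphi_{yy}|+|\cD\varphi_y|\big)&\lesssim\nu^3e^{-\alpha d/(4\ell)}&&(S\le1),\label{short}\\
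e^S\big(|\varphi_y|+|\cD\varphi_y|\big)+e^{2S}|\varphi_{yy}|&\lesssim\nu^3\iota&&(S\ge1).\label{long}
\end{align}
For \eqref{long} we used that $|y|\asymp e^S$ and $|\Phi|\lesssim\iota$ on the support of $\chi_y$.

\emph{Step 3: the range $S\ge1$.} We claim that
\begin{equation}\label{far}
|Z(\tau_1-1)|\lesssim\nu^3b\big(h_*+\iota\,\varpi(K)\big)\big|_{\tau_1}.
\end{equation}
In this range $\varphi_\tau+\cL\varphi=0$ and $|\varphi-\varphi(0,S)|\lesssim\nu^3\iota\min\{1,|y|e^{-S}\}$. Since $\int r=0$ and $u$ is bounded on $[0,t_*]$,
\[
|Z(\tau_*)|\lesssim\nu^3\iota\Big(e^{-\tau_1}+\int\min\{1,|x|e^{-\tau_1}\}\rho(x,t_*)\,dx\Big)\lesssim\nu^3\iota\,\epsilon(\tau_1).
\]
By \eqref{id}, \eqref{Q} and \eqref{long},
\[
|Z'|\lesssim\nu^3\iota\big(e^{-2S}bh_*+e^{-S}\sqrt\delta\,b\big).
\]
As $e^\tau\epsilon$ is nondecreasing,
\[
(bh_*)(\tau)\le e^{(2-1/\gamma)S}(bh_*)(\tau_1),\qquad e^{-S}b(\tau)\le\epsilon(\tau_1)\min\{K,1/\epsilon(\tau)\}.
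\]
Integrating in $\tau$ proves \eqref{far} with
\begin{equation}\label{varpi}
\varpi(K)=\frac1K+\int_{\tau_*}^\infty\sqrt\delta\,\min\Big\{1,\frac1{K\epsilon}\Big\}\,d\tau .
\end{equation}
Since $\delta$ decays exponentially in $\tau$, $\varpi$ is bounded and tends to $0$ by dominated convergence.

\emph{Step 4: the range $S\le1$.} By \eqref{id}, \eqref{sign}, \eqref{short} and \eqref{Q},
\[
Z(\tau_1)-Z(\tau_1-1)\ge-C\nu^3b\int_0^1\frac{h_*+\sqrt{\delta\ell}}{\ell^2}\,dS\ge-C\nu^3b\sqrt{h_*/h}.
\]
At $\tau_1$ we also have $\delta|\int\varphi_yj|\lesssim\nu^3b\sqrt{\delta/h}$. Together with \eqref{far}, this bounds $\int\chi\varphi_0r$ from below by the right side of \eqref{pos}. Since $\int(1-\chi)\varphi_0r\ge0$, \eqref{pos} follows. For $\varphi_0\equiv1$ we have $\int\chi r=-\int(1-\chi)R$. At $S=0$, $\chi$ vanishes for $|y|\ge1+h$, and this gives \eqref{ext}.
\end{proof}

\subsection{Decay rate of $\|f\|_{L^\infty}$}

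We shall twice use the following consequence of \eqref{cac}. If $h_n\ge h_*$ and $J\subset I_n^3$ has length $\lesssim h_n/\nu$, then
\begin{equation}\label{moll}
\int_J|r|\,dy\lesssim b\,\nu^{-1/2}.
\end{equation}
We also note that $\inf_{\nu\ge1}(\nu^{-1/2}+\nu^3\Xi)\lesssim\Xi^{1/7}$ for $0<\Xi\lesssim1$.

\begin{lemma}\label{sup}
We have $B(\tau)\lesssim\epsilon(\tau)$ for all $\tau\ge\tau_*$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of times $\tau_0\to\infty$ along which
\[
K:=\frac{B(\tau_0)}{\epsilon(\tau_0)}=\max_{[\tau_*,\tau_0]}\frac B\epsilon\to\infty .
\]
Thus \eqref{H} holds, and $b:=b(\tau_0)=B(\tau_0)\to0$ by Lemma \ref{qual}. Fix a large $N$. Choose $n\ge1$ such that $h=h_n$ satisfies $Nh_*(\tau_0)\le h<e^2Nh_*(\tau_0)$, and put $\Xi=N^{-1/2}+\varpi(K)$. The constants below do not depend on $N$.

Let $\tau\in[\tau_0-1,\tau_0]$ and $|y|\le1-h$. Then $y\in I_{n'}^1$ for some $|n'|\le n$. Let $\varphi_0$ be the indicator function of $(-\infty,y)$, smoothed at scale $h_{n'}/\nu$. Apply \eqref{pos} to $\varphi_0$ and to $1-\varphi_0$. With $\int r=0$ and \eqref{moll}, we get $|f(y,\tau)|\lesssim b(\nu^{-1/2}+\nu^3\Xi)$. Hence $|f(y,\tau)|\lesssim b\,\Xi^{1/7}$. By \eqref{ext}, the same bound holds for $|y|\ge1+h$.

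On the remaining strip we apply Lemma \ref{maxp} over $[\tau_0-1,\tau_0]$. Its pointwise hypothesis follows from \eqref{pt2}. Since $h^{1+\alpha}\asymp N^{1+\alpha}b$ and $\delta^{1+\alpha}\lesssim b/K$, we obtain
\[
b=B(\tau_0)\le Cb\Big[\big(N^{-1/2}+\varpi(K)\big)^{1/7}+N^{1+\alpha}\big(e^{-c_0/h}+K^{-\frac1{2+2\alpha}}\big)^{1/3}\Big].
\]
Along the sequence, $K\to\infty$ and $h\to0$. So $1\le CN^{-1/14}$, which is false for large $N$.
\end{proof}

\subsection{Decay rate of $\|\rho-\bar\rho\|_{L^1}$}

From now on $K$ is fixed so that \eqref{H} holds for every $\tau_0$. In particular $b\asymp\epsilon$.

\begin{lemma}\label{strong}
For all $\tau\ge\tau_*$, we have $\int|r|\,dy\lesssim\epsilon$ and $\int|r|^{\gamma+1}dy\lesssim\epsilon^2$.
\end{lemma}

\begin{proof}
It suffices to consider a large time $\tau_0$, at which $b$ and $h_*$ are evaluated. Let $\mathcal I$ be the set of $n$ with $h_n\ge h_*(\tau_0-1)$. For $n\in\mathcal I$ put
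\[
\Xi_n=\sqrt{h_*/h_n}+h_n^\alpha,\qquad e_n=\Big(\int_{I_n^1}\cN(y,\tau_0)\,dy\Big)^{1/2}.
\]
By summing geometric series, $\sum_{\mathcal I}\Xi_n^{1/7}\lesssim1$.

Let $\beta(\xi)=\exp(-1/(16-\xi^2))$ for $|\xi|<4$, and $\beta=0$ elsewhere. Put $\chi_*=\beta/\sum_i\beta(\cdot-i)$ and $\chi_n(y)=\chi_*(\artanh y-n)$. The $\chi_n$ form a partition of unity on $(-1,1)$, with $\operatorname{supp}\chi_n=I_n^4$ and $\chi_n\gtrsim1$ on $I_n^3$. We have
\[
\cL\chi_n=d^{-1}\big(\theta\chi_*''+(2\theta-1)y\chi_*'\big),
\]
and $\chi_*''/|\chi_*'|\to+\infty$ at the ends of the support. Hence $h_n\cL\chi_n+C_1\chi_n\ge0$ for some constant $C_1>0$.

Fix $n\in\mathcal I$ and write $h=h_n$. For $\tau\in[\tau_0-h,\tau_0]$ put
\[
\mu_n(\tau)=\int\chi_nr,\qquad Z_n(\tau)=\mu_n(\tau)+\delta\int\chi_n'j .
\]
By \eqref{Q}, $|Z_n-\mu_n|\lesssim b\,\Xi_n$. Apply \eqref{pos} to a constant multiple of $h\cL\chi_n+C_1\chi_n$, and use \eqref{id} and \eqref{Q} with $\varphi=\chi_n$. This gives
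\[
hZ_n'\ge-C_1Z_n-Cb\,\Xi_n .
\]
By \eqref{pos}, the number $m_n=\mu_n(\tau_0)+C_2b\,\Xi_n$ is at least $b\,\Xi_n$ if $C_2$ is large. Integrating the differential inequality from $\tau$ to $\tau_0$, we obtain
\begin{equation}\label{harnack}
\mu_n(\tau)\le Cm_n\qquad(\tau_0-h\le\tau\le\tau_0).
\end{equation}

Let $y_1<y_2$ lie in $I_n^2$. Let $\varphi_0$ be the indicator function of $(y_1,y_2)$, smoothed at scale $h/\nu$ and supported in $I_n^3$. Then $0\le\varphi_0\le C\chi_n$. Apply \eqref{pos} to $\varphi_0$ and to a constant multiple of $C\chi_n-\varphi_0$. With \eqref{harnack}, this gives $|\int\varphi_0r|\lesssim m_n+\nu^3b\,\Xi_n$. Using \eqref{moll} and optimizing in $\nu$, we find
\[
\osc_{I_n^2}f(\cdot,\tau)\lesssim m_n+b\,\Xi_n^{1/7}\qquad(\tau_0-h\le\tau\le\tau_0).
\]
Lemma \ref{cacc} now shows that $e_n\lesssim m_n+b\,\Xi_n^{1/7}$.

It remains to sum. The function $1-\sum_{\mathcal I}\chi_n$ is nonnegative and supported in $\{d\le Ch_*\}$. By conservation of mass,
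\[
\sum_{\mathcal I}\mu_n(\tau_0)=-\int\Big(1-\sum_{\mathcal I}\chi_n\Big)r\le\int_{\{d\le Ch_*\}}U\lesssim b .
\]
Hence $\sum_{\mathcal I}e_n\lesssim b$. On $I_n^1$ we have $\int|r|\lesssim e_n$, and $\int|r|^{\gamma+1}\lesssim e_n^2$ because $|r|^{\gamma-1}\lesssim d$. On the remaining set, \eqref{pt2} gives $\int|r|\lesssim b$ and $|r|^\gamma\lesssim b$. Adding these bounds proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
The $L^\infty$ bound is in Lemma \ref{point}. For $t\ge t_*$, Lemma \ref{strong} states that
\begin{equation}\label{tilde}
\|\rho-\tilde\rho\|_{L^1}\lesssim\epsilon,\qquad\|\rho-\tilde\rho\|_{L^{\gamma+1}}^{\gamma+1}\lesssim\sigma^{-\gamma}\epsilon^2 .
\end{equation}
Since $\epsilon\lesssim\mathcal R$, the bounds for $\tilde\rho-\bar\rho$ in Section 2 give \eqref{main}. For $t\le t_*$, \eqref{main} is trivial. Under \eqref{old} we have $T\in L^2(0,\infty)$, so $\Theta(\ell)\le\ell^{-1/2}\|T\|_{L^2}$ and \eqref{cor} follows. If the first moment is finite, then $\Theta(\ell)\lesssim\ell^{-1}$. \hfill$\Box$

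\section{Optimality of the Rates}

We first sharpen the estimate of the last term in \eqref{frozen}. Let $\psi=\psi_0(x/\ell)$ with $\ell=2\sigma(t)$, where $\psi_0'$ has compact support and $\psi_0''=0$ on $[-1,1]$. By \eqref{Q} and Lemma \ref{sup}, for $t'\ge t_*$,
\[
\int_{|x|\ge\sigma(t')}(\rho u^2+p)\,dx\lesssim\big(\sigma^{1-\gamma}\epsilon^{2-1/\gamma}\big)(t').
\]
Moreover, $(1+t')^\lambda\sigma^{1-\gamma}\asymp\sigma\dot\sigma$ and $\sigma\epsilon$ is nondecreasing. Therefore
\begin{equation}\label{frozen2}
\int\psi\rho(t)=\int\psi\rho_0+G(0,t)\int\psi'\rho_0u_0+O\big(\epsilon^{2-1/\gamma}\big).
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{T2}(1) and (2).}
The upper bounds follow from Theorem \ref{T1}. Suppose that $\beta s>1-\lambda$ in (1), or that $\lambda>\frac\gamma{\gamma+2}$, i.e.\ $s>1-\lambda$, in (2). Then $\lambda>0$ and $\epsilon=o(t^{\lambda-1})$. So \eqref{tilde} and \eqref{diff} give $\|\rho-\bar\rho\|_{L^1}\sim\frac{c_*}\lambda t^{\lambda-1}$.

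If $\beta s\le1-\lambda$ in (1), then $\epsilon\asymp\sigma^{-\beta}$. Take $\psi_0$ as in Lemma \ref{qual}. For large $t$, $\psi$ vanishes on the support of $\bar\rho$, and \eqref{frozen2} gives
\[
\|\rho-\bar\rho\|_{L^1}\ge\int\psi\rho\ge T(4\sigma)-C\sigma^{-1}-C\epsilon^{2-1/\gamma}\gtrsim t^{-\beta s}.
\]

If $\lambda\le\frac\gamma{\gamma+2}$ in (2), then $\epsilon\asymp\sigma^{-1}$. Take $\psi_0$ odd, with $\psi_0(\xi)=\xi$ on $[-1,1]$. Then $\int\psi\bar\rho=0$. By \eqref{frozen2} and dominated convergence, $\ell\int\psi(\rho-\bar\rho)\to Mx_\infty$. Since $\psi$ is bounded, $\|\rho-\bar\rho\|_{L^1}\gtrsim t^{-s}$ when $x_\infty\ne0$. \hfill$\Box$

\medskip
Part (3) requires a faster rate of convergence to $\tilde\rho$.

\begin{lemma}\label{compact}
If $\rho_0$ has compact support, then for $t\ge t_*$,
\[
\|\rho(\cdot,t)-\tilde\rho(\cdot-x_\infty,t)\|_{L^1}\lesssim t^{-(1+\lambda)}+t^{-(1-\lambda)(1+\alpha)}.
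\]
\end{lemma}

\begin{proof}
After a translation we may assume $x_\infty=0$. Let $\epsilon_1$ denote the function \eqref{eps}, which now decays exponentially in $\tau$. We repeat Section 3 with
\[
\epsilon=\sigma^{-\min\{\gamma+1,\beta_0\}} .
\]
This function satisfies \eqref{adm}, so only \eqref{far} needs a new proof.

First, $R$ is supported in a fixed interval $[-L,L]$. Indeed, \eqref{pt} gives $|V|\le C$ wherever $F\le\delta^{1+\alpha}$. On any interval $[\tau_*,\tau_1]$, the function $\hat F=\min\{F,\min_{[\tau_*,\tau_1]}\delta^{1+\alpha}\}$ therefore satisfies $\hat F_\tau=(y-V)\hat F_y\le0$ for $y\le-C$. Since $u$ is bounded, $R(\cdot,\tau_*)$ has compact support. Hence $F=0$ for $y\le-L$, with $L$ independent of $\tau_1$. The right side is treated in the same way.

Next, $\int m\,dx=e^{-\int_0^ta}\int\rho_0u_0\,dx$ and $\int x\rho\,dx=-\int_t^\infty\int m\,dx\,dt'$. So $\int j\,dy$ and $\int yr\,dy$ decay faster than any power of $\sigma$.

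Let $\Phi$ and $\varphi$ be as in Lemma \ref{dual}. Since $\partial_S(e^S\Phi_y(0,S))=\theta e^S\Phi_{yyy}(0,S)$, \eqref{Phi} shows that $c_1=\lim_{S\to\infty}e^S\Phi_y(0,S)$ exists, with
\[
|c_1|\lesssim\nu^3\iota,\qquad|\Phi_y(0,S)-c_1e^{-S}|\lesssim\nu^3\iota\,e^{-\lambda_3S}\quad(S\ge1).
\]
Put $\varphi^\sharp=\varphi-c_1e^{-S}y$. For $S\ge1$ it solves $\varphi^\sharp_\tau+\cL\varphi^\sharp=0$. By \eqref{Phi}, \eqref{out} and \eqref{long},
\[
|\varphi^\sharp_y|+|\varphi^\sharp_{yy}|+|\cD\varphi^\sharp_y|\lesssim\nu^3\iota\,e^{-(\gamma+1)S}\qquad(|y|\le L,\ S\ge1).
\]
Apply \eqref{id} to $\varphi^\sharp$ on $[\tau_*,\tau_1-1]$, and use $\int r=0$ at time $\tau_*$. At time $\tau_1-1$, replacing $\varphi^\sharp$ by $\varphi$ changes $Z$ by $c_1e^{-1}\int(yr+\delta j)$, which is $O(\nu^3\iota\,e^{-(\gamma+1)\tau_1})$. Thus
\[
|Z(\tau_1-1)|\lesssim\nu^3\iota\Big(e^{-(\gamma+1)\tau_1}+\int_{\tau_*}^{\tau_1-1}e^{-(\gamma+1)S}\Big(\int\cQ\,dy+\sqrt\delta\,b\Big)d\tau\Big).
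\]
The first bound in \eqref{Q} holds with the present $b$ and, by Lemma \ref{sup}, also with $\epsilon_1$. Hence $\int\cQ\lesssim b\,\epsilon_1^{1/(1+\alpha)}$. Moreover,
\[
e^{-(\gamma+1)S}b(\tau)\le\epsilon(\tau_1)\min\{K,1/\epsilon(\tau)\}.
\]
This proves \eqref{far}, with $\sqrt\delta$ in \eqref{varpi} replaced by the integrable function $\sqrt\delta+\epsilon_1^{1/(1+\alpha)}$. Lemmas \ref{dual}, \ref{sup} and \ref{strong} therefore hold for the present $\epsilon$, and the claim follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}(3).}
The bound in Lemma \ref{compact} is $o(t^{\lambda-1})$ for $0<\lambda<1$, and $O(t^{-1})$ for $\lambda=0$. In both cases it is of lower order than \eqref{diff}, which gives the result. \hfill$\Box$

\end{document}
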